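\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of the strong geometric lemma in $\HH_1$]{A short proof of the strong geometric lemma in the first Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chousionis, Li, and Young showed that intrinsic Lipschitz graphs in the first Heisenberg group satisfy the strong geometric lemma with exponent $4$. We give a short, self-contained proof of their theorem, in which foliated corona decompositions are replaced by an integration by parts for Burgers' equation. The result also extends from $L_p$ $\beta$--numbers with $p\le 4$ to all $p\le\infty$.
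\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz graph in $\R^n$ has a tangent plane at almost every point. Estimates for singular integrals require more, namely a bound on the set of locations and scales at which the graph is far from flat. Such bounds are expressed through Jones's $\beta$--numbers \cite{Jones}, which record the normalized distance from a set to the plane that best approximates it in a ball. A theorem of Dorronsoro \cite{Dor} implies that the squares of the $\beta$--numbers of a Lipschitz graph satisfy a Carleson condition. This estimate, the \emph{strong geometric lemma}, is central to David and Semmes's theory of uniform rectifiability \cite{DS}.

In the Heisenberg groups $\HH_n$, the role of Lipschitz hypersurfaces is played by the intrinsic Lipschitz graphs of Franchi, Serapioni, and Serra Cassano \cite{FSS}. They are compared with \emph{vertical planes}, the hyperplanes parallel to the center. For $E\subset\HH_n$, put
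\[
\beta_E(q,r)=\inf_P r^{-2n-2}\int_{B(q,r)\cap E} d(\cdot,P)\ud\cH^{2n+1},
\]
where $P$ ranges over the vertical planes. Chousionis, F\"assler, and Orponen \cite{CFO} introduced an $L_\infty$ form of these numbers and proved a weak geometric lemma for it. Chousionis, Li, and Young then found that the strong geometric lemma depends on the dimension. It holds with exponent $2$ when $n\ge2$ \cite{CLY1}, and it fails in $\HH_1$ for every exponent in $[2,4)$ \cite{CLY2}. In a third paper they reached the endpoint.

\begin{thm}[{\cite[Theorem 1.3]{CLY3}}]\label{thm:main}
Let $0<L<1$ and let $\Gamma\subset\HH_1$ be an intrinsic $L$--Lipschitz graph. For all $q_0\in\Gamma$ and $R>0$,
\[
\int_{B(q_0,R)\cap\Gamma}\int_0^R\beta_\Gamma(q,r)^4\,\frac{\mathrm{d}r}{r}\ud\cH^3(q)\lesssim_L R^3.
\]
\end{thm}

Their proof, the only one we know of, refines the foliated corona decompositions of Naor and Young \cite{NY}. It relies on the main technical results of that paper, including the structure of paramonotone pseudoquads and the weighted Carleson condition. Here we prove Theorem~\ref{thm:main} directly, with no decomposition of the graph and no stopping times. Only textbook facts are assumed.

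The function $f(x,z)$ that parametrizes an intrinsic Lipschitz graph solves a Burgers equation
\[
\partial_xf-f\partial_zf=w
\]
with bounded right-hand side; see \cite{BCSC}. The heart of our proof is the inequality
\begin{equation}\label{eq:intro}
\int_0^\infty\int_{\R^2}|f(x,z+h)-f(x,z)|^4\ud x\ud z\,\frac{\mathrm{d}h}{h^3}\le288\int_{\R^2}w^2,
\end{equation}
valid for every $f\in C_c^\infty(\R^2)$. To prove it, we take a vertical difference of the equation and multiply by the square of the corresponding difference of $f$. The nonlinear term then produces a fourth power, which accounts for the exponent in Theorem~\ref{thm:main}. Once the vertical oscillation of $f$ is controlled, the rest of the $\beta$--number is bounded by a standard square function of $w$.

Several of the ingredients have earlier sources. Inequality \eqref{eq:intro} is a form of Naor and Young's bound on the vertical perimeter of intrinsic Lipschitz graphs \cite{NY}, with the increments measured in $L_4$ rather than $L_1$. The identity behind it is a fourth-moment version of the K\'arm\'an--Howarth--Monin identity from turbulence theory. The idea of deriving Besov bounds for the inhomogeneous Burgers equation from such identities is taken from Goldman, Josien, and Otto \cite{GJO}, who work with third moments; see also \cite{GP,IORT}. The square function is modeled on Wilson's \cite{Wil}. Smoothing an intrinsic graph by writing it as a level set goes back to \cite{CMPS,Vit}, and the passage to parametric $\beta$--numbers follows \cite{CLY3}.

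\subsection{Outline of paper}
Section~\ref{sec:prelim} fixes notation and proves two elementary lemmas on intrinsic Lipschitz graphs. Section~\ref{sec:initial} reduces Theorem~\ref{thm:main}, and its version for $L_p$ $\beta$--numbers with $p\le4$, to an inequality for smooth compactly supported functions. We prove \eqref{eq:intro} in Section~\ref{sec:vertical} and a Poincar\'e-type inequality in Section~\ref{sec:affine}, and we finish the proof in Section~\ref{sec:proof}. Section~\ref{sec:infty}, which is not needed for Theorem~\ref{thm:main}, treats $4<p\le\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Heisenberg group}
We use the conventions of \cite{CLY3}. The group $\HH=\HH_1$ is $\R^3$ with the product
\[
(x,y,z)(x',y',z')=\Bigl(x+x',\,y+y',\,z+z'+\frac{xy'-x'y}{2}\Bigr).
\]
It carries the left-invariant Kor\'anyi metric $d(q,q')=\|q^{-1}q'\|$, where
\[
\|(x,y,z)\|=\bigl((x^2+y^2)^2+16z^2\bigr)^{1/4}.
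\]
The dilation $(x,y,z)\mapsto(tx,ty,t^2z)$, $t>0$, multiplies distances by $t$. Closed balls are denoted by $B(q,r)$ and Hausdorff measure by $\cH^3$.

Let $Y^t=(0,t,0)$. We identify the subgroup $V_0=\{y=0\}$ with $\R^2$ through the coordinates $(x,z)$ and give it Lebesgue measure $|\cdot|$. Each point of $\HH$ can be written uniquely as $vY^t$ with $v\in V_0$, and $t$ is then its $y$--coordinate.

\subsection{Intrinsic Lipschitz graphs}
For $f\colon V_0\to\R$, let $\Psi_f(v)=vY^{f(v)}$ and $\Gamma_f=\Psi_f(V_0)$. Given $0<L<1$, we call $f$ and $\Gamma_f$ \emph{intrinsic $L$--Lipschitz} if the coordinate $y$ is $L$--Lipschitz on $\Gamma_f$. That is,
\[
|f(u)-f(v)|\le L\,d_f(u,v),\qquad\text{where } d_f(u,v):=d(\Psi_f(u),\Psi_f(v)).
\]
This class of graphs is preserved by left translations and dilations. From now on $L$ is fixed, $K=3/(1-L)$, and the constants implicit in $\lesssim$ depend only on $L$.

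For a smooth function $f$ we write $\partial_ff=\partial_xf-f\partial_zf$. Let $S=[-1,1]^2$. For $v\in V_0$ and $r>0$, define the affine map $A_{v,r}$ and the \emph{box} $V(v,r)$ by
\[
A_{v,r}(s,t)=v+\bigl(rs,\;r^2t-f(v)rs\bigr),\qquad V(v,r)=A_{v,r}(S).
\]
Both depend on $f$. The Jacobian of $A_{v,r}$ is $r^3$, so $|V(v,r)|=4r^3$. The following facts are well known; see, for example, \cite{FS}.

\begin{lemma}\label{lem:boxes}
Let $f$ be intrinsic $L$--Lipschitz.
\begin{enumerate}
\item[(a)] If $d_f(u,v)\le r$, then $u\in V(v,r)$. If $u\in V(v,r)$, then $d_f(u,v)\le Kr$, and hence $|f(u)-f(v)|\le Kr$ and $v\in V(u,Kr)$. In particular, $f$ is continuous.
\item[(b)] If $f$ is smooth, then $|\partial_ff|\le K$.
\item[(c)] $\cH^3(\Psi_f(E))\lesssim|E|$ for every Borel set $E\subset V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=v+(a,c-f(v)a)$ and $b=f(u)-f(v)$. Then $u\in V(v,r)$ if and only if $|a|\le r$ and $|c|\le r^2$. The group law gives
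\[
\Psi_f(v)^{-1}\Psi_f(u)=(a,0,c)Y^b=(a,b,c+ab/2).
\]
If this point has norm at most $r$, then $|a|\le r$ and $|c|\le r^2/4+|ab|/2\le r^2$. Conversely, if $u\in V(v,r)$, then
\[
d_f(u,v)\le\|(a,0,c)\|+|b|\le3r+L\,d_f(u,v).
\]
This proves (a). For (b), apply (a) to $u=v+(r,-f(v)r)$ and let $r\to0$.

For (c), let $U\subset V_0$ be open and let $E\subset U$ be compact. Suppose that $v_1,\dots,v_n\in E$ are $r$--separated for $d_f$. The boxes $V(v_i,r/(3K))$ are disjoint by (a), and they lie in $U$ when $r$ is small, so $nr^3\lesssim|U|$. For a maximal such family, the balls $B(\Psi_f(v_i),r)$ cover $\Psi_f(E)$. Hence $\cH^3(\Psi_f(E))\lesssim|U|$. Exhausting $U$ by compact sets proves (c) for open sets, and outer regularity of Lebesgue measure gives the general case.
\end{proof}

The next lemma localizes and smooths a graph.

\begin{lemma}\label{lem:smooth}
Let $\Gamma$ be an intrinsic $L$--Lipschitz graph containing $\zero$. There are intrinsic $L$--Lipschitz functions $f,f_1,f_2,\dots$, supported in $V_0\cap B(\zero,5)$, such that $\Gamma\cap B(\zero,2)\subset\Gamma_f$, each $f_n$ is smooth, and $f_n\to f$ uniformly.
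\end{lemma}

\begin{proof}
Let $\phi\colon\HH\to\R$ be any $L$--Lipschitz function. For each $v\in V_0$, the map $t\mapsto\phi(vY^t)$ is a contraction of $\R$; call its fixed point $f_\phi(v)$. The graph of $f_\phi$ is the set $\{y=\phi\}$, so $f_\phi$ is intrinsic $L$--Lipschitz. Moreover, $f_\phi(v)=0$ whenever $\phi(v)=0$, and
\[
\|f_\phi-f_{\tilde\phi}\|_\infty\le(1-L)^{-1}\|\phi-\tilde\phi\|_\infty
\]
for any other $L$--Lipschitz function $\tilde\phi$. If $\phi$ is smooth, then so is $f_\phi$, by the implicit function theorem.

Now put $\phi=y$ on $\Gamma\cap B(\zero,2)$ and $\phi=0$ outside $B(\zero,4)$. These sets are at distance at least $2$ and $|y|\le2L$ on the first, so $\phi$ is $L$--Lipschitz. Extend it to an $L$--Lipschitz function on $\HH$ by McShane's theorem. Let
\[
\phi_n(q)=\int_\HH\phi(q'q)\rho_n(q')\ud q',
\]
where $\rho_n$ is a smooth probability density supported in $B(\zero,1/n)$. The $\phi_n$ are smooth, are supported in $B(\zero,5)$, and converge uniformly to $\phi$. They are $L$--Lipschitz because $d$ is left-invariant. Take $f=f_\phi$ and $f_n=f_{\phi_n}$.
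\end{proof}

\section{Initial reductions}\label{sec:initial}

For $1\le p\le\infty$, define
\[
\beta_{p,\Gamma}(q,r)=\inf_P r^{-1-3/p}\,\|d(\cdot,P)\|_{L_p(B(q,r)\cap\Gamma,\,\cH^3)},
\]
with $P$ ranging over vertical planes. Theorem~\ref{thm:main} is the case $p=1$ of the following statement.

\begin{thm}\label{thm:range}
Let $\Gamma\subset\HH$ be an intrinsic $L$--Lipschitz graph and let $1\le p\le\infty$. For all $q_0\in\Gamma$ and $R>0$,
\[
\int_{B(q_0,R)\cap\Gamma}\int_0^R\beta_{p,\Gamma}(q,r)^4\,\frac{\mathrm{d}r}{r}\ud\cH^3(q)\lesssim R^3.
\]
\end{thm}

The range $p\le4$ is \cite[Theorem 3.4]{CLY3}, where it is suggested that the estimate might persist for $p<6$.

Let $\Aff$ be the space of functions on $\R^2$ that are affine in the first coordinate and independent of the second. For an intrinsic $L$--Lipschitz function $f$, define the rescaling
\[
f_{v,r}=\frac{f\circ A_{v,r}-f(v)}{r}
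\]
and the parametric $\beta$--numbers
\[
\gamma_{p,f}(v,r)=\inf_{\ell\in\Aff}\|f_{v,r}-\ell\|_{L_p(S)}
=r^{-1-3/p}\inf_{\ell\in\Aff}\|f-\ell\|_{L_p(V(v,r))}.
\]
These are continuous in $(v,r)$. Let $\mu$ be the measure $\mathrm{d}v\ud r/r$ on $V_0\times(0,\infty)$. Our goal is the following analogue of Dorronsoro's inequality.

\begin{prop}\label{prop:main}
If $f\in C_c^\infty(V_0)$ is intrinsic $L$--Lipschitz, then
\[
\int\gamma_{4,f}^4\ud\mu\lesssim\|\partial_ff\|_2^2.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:range} for $p\le4$, assuming Proposition~\ref{prop:main}]
Translating and dilating, we may assume that $q_0=\zero$ and $R=1$. Take $f$ and $f_n$ from Lemma~\ref{lem:smooth}. The $f_n$ are supported in a fixed compact set, so Lemma~\ref{lem:boxes}(b) gives $\|\partial_{f_n}f_n\|_2\lesssim1$. For each $(v,r)$, we have $(f_n)_{v,r}\to f_{v,r}$ uniformly on $S$, so $\gamma_{4,f_n}\to\gamma_{4,f}$ pointwise. By Proposition~\ref{prop:main} and Fatou's lemma,
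\begin{equation}\label{eq:gamma}
\int\gamma_{4,f}^4\ud\mu\lesssim1.
\end{equation}

Let $q\in\Gamma\cap B(\zero,1)$ and $r\le1$. Then $q=\Psi_f(v)$ for some $v$, and by Lemma~\ref{lem:boxes}(a),
\[
\Gamma\cap B(q,r)\subset\Gamma_f\cap B(q,r)\subset\Psi_f(V(v,r)).
\]
For $\ell\in\Aff$, the graph $\Gamma_\ell$ is a vertical plane, and $d(\Psi_f(u),\Gamma_\ell)\le|f(u)-\ell(u)|$. Lemma~\ref{lem:boxes}(c) therefore gives $\beta_{p,\Gamma}(q,r)\lesssim\gamma_{p,f}(v,r)$ for every $p\in[1,\infty]$. Using it once more,
\begin{equation}\label{eq:beta-gamma}
\int_{B(\zero,1)\cap\Gamma}\int_0^1\beta_{p,\Gamma}(q,r)^4\,\frac{\mathrm{d}r}{r}\ud\cH^3(q)\lesssim\int\gamma_{p,f}^4\ud\mu.
\end{equation}
If $p\le4$, then $\gamma_{p,f}\le4\gamma_{4,f}$ by H\"older's inequality, and \eqref{eq:gamma} completes the proof.
\end{proof}

\section{Vertical increments}\label{sec:vertical}

For $h\in\R$, let $\delta_hg(x,z)=g(x,z+h)-g(x,z)$. The operators $\delta_h$ commute with one another and have norm at most $2$ on each $L_p(\R^2)$. The adjoint of $\delta_h$ for the inner product $\langle\cdot,\cdot\rangle$ of $L_2(\R^2)$ is $\delta_{-h}$.

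\begin{prop}\label{prop:vertical}
For every $f\in C_c^\infty(\R^2)$,
\[
\int_0^\infty\|\delta_hf\|_4^4\,\frac{\mathrm{d}h}{h^3}\le288\,\|\partial_ff\|_2^2.
\]
\end{prop}

\begin{proof}
Let $w=\partial_ff$, $\omega(h)=\|\delta_hf\|_4$, and $G_h=(\delta_hf)^2$, so that $\|G_h\|_2=\omega(h)^2$. Denote the left-hand side by $I$. Since $\omega(h)\le C_f\min\{h,1\}$, we have $I<\infty$.

Regard $D=\delta_hf$ as a function of $(x,z,h)$. Since $\partial_hD=(\partial_zf)(x,z+h)$, we have
\[
\partial_zf=\partial_hD-\partial_zD\qquad\text{and}\qquad\delta_hw=\partial_xD-D\,\partial_hD-f\,\partial_zD.
\]
Multiply the second identity by $D^2$ and integrate over $(x,z)\in\R^2$. The term $D^2\partial_xD$ integrates to zero. In the last term, we integrate by parts and use the first identity. Since $D^3\partial_zD$ also integrates to zero, we get
\begin{equation}\label{eq:KHM}
\langle\delta_hw,G_h\rangle
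=-\int D^3\partial_hD+\frac13\int D^3\partial_zf
=-\frac23\int D^3\partial_hD
=-\frac16\frac{\mathrm{d}}{\mathrm{d}h}\omega(h)^4.
\end{equation}
The function $\omega(h)^4/h^2$ tends to zero at $0$ and at $\infty$, so an integration by parts in $h$ gives
\begin{equation}\label{eq:IT}
I=\frac12\int_0^\infty\Bigl(\frac{\mathrm{d}}{\mathrm{d}h}\omega(h)^4\Bigr)\frac{\mathrm{d}h}{h^2}=-3\langle w,T\rangle,
\qquad\text{where } T=\int_0^\infty\delta_{-h}G_h\,\frac{\mathrm{d}h}{h^2}.
\end{equation}
The integral defining $T$ converges absolutely in $L_2$.

We claim that $\|T\|_2^2\le32I$. Factoring a difference of squares and applying H\"older's inequality, we find that for $h,k>0$,
\[
\|\delta_hG_k\|_2\le2\|\delta_kf\|_4\|\delta_k\delta_hf\|_4\le4\omega(k)\omega(h).
\]
Since $\|\delta_kG_h\|_2\le2\omega(h)^2$, it follows that
\[
|\langle\delta_{-h}G_h,\delta_{-k}G_k\rangle|=|\langle\delta_kG_h,\delta_hG_k\rangle|\le8\omega(h)^3\omega(k).
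\]
Expand $\|T\|_2^2$ as a double integral in $h$ and $k$. By symmetry, it is twice the integral over $h<k$, where we substitute $k=\lambda h$. Thus
\[
\|T\|_2^2\le16\int_1^\infty\biggl(\int_0^\infty\omega(h)^3\omega(\lambda h)\,\frac{\mathrm{d}h}{h^3}\biggr)\frac{\mathrm{d}\lambda}{\lambda^2}
\le16\int_1^\infty I^{3/4}(\lambda^2I)^{1/4}\,\frac{\mathrm{d}\lambda}{\lambda^2}=32I,
\]
again by H\"older's inequality. Now \eqref{eq:IT} gives $I\le3\|w\|_2\sqrt{32I}$, and so $I\le288\|w\|_2^2$.
\end{proof}

\section{$L_4$ approximation by affine functions}\label{sec:affine}

In this section we work on the square $S$, with coordinates $(s,t)$ in place of $(x,z)$. Let $\cF$ be the set of functions $\psi\colon\R^2\to\R$ that vanish outside $S$, have integral zero, and satisfy $|\psi(a)-\psi(b)|\le|a-b|^{1/4}$ for all $a,b\in\R^2$. Such functions are bounded by $1$, and $\cF=-\cF$. For a continuous function $g$ on $S$, put
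\[
\alpha(g)=\sup_{\psi\in\cF}\int_Sg\psi,\qquad
\nu(g)=\biggl(\int_{[-1,1]^3}|g(s,t')-g(s,t)|^4\ud s\ud t\ud t'\biggr)^{1/4}.
\]
The first quantity is a weak measure of the distance from $g$ to the constants. The second is the vertical oscillation of $g$.

\begin{lemma}\label{lem:poincare}
If $g$ is smooth on $S$ and $|g|\le K$, then
\[
\inf_{\ell\in\Aff}\|g-\ell\|_{L_4(S)}\lesssim\nu(g)+\alpha(\partial_gg).
\]
\end{lemma}

\begin{proof}
Let $\theta(t)=\max\{1-|t|,0\}$ and $m(s)=\int g(s,t)\theta(t)\ud t$. Jensen's inequality gives $\|g-m\|_{L_4(S)}\le\nu(g)$. It remains to bound the distance $\Delta$ in $L_4([-1,1])$ from $m$ to the affine functions.

By the Hahn--Banach theorem, $\Delta=\int_{-1}^1m\eta$ for some $\eta$ with $\|\eta\|_{4/3}\le1$ that is orthogonal to $1$ and $s$. Let $H(s)=\int_{-1}^s\eta$. The orthogonality gives $H(\pm1)=0$ and $\int_{-1}^1H=0$, and H\"older's inequality gives $|H(s)-H(s')|\le|s-s'|^{1/4}$. Hence $|H|\le1$, and the function $\frac12H(s)\theta(t)$, extended by zero, belongs to $\cF$.

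Since $\partial_sg=\partial_gg+\frac12\partial_t(g^2-m^2)$, two integrations by parts give
\[
\Delta=-\int_{-1}^1m'H=-\int_SH\theta\,\partial_gg+\frac12\int_SH\theta'\,(g^2-m^2).
\]
The first term is at most $2\alpha(\partial_gg)$. The second is at most $K\|g-m\|_{L_1(S)}\lesssim\nu(g)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

We will apply Lemma~\ref{lem:poincare} in every box. Proposition~\ref{prop:vertical} controls the terms involving $\nu$. The terms involving $\alpha$ are controlled by the following lemma, which we prove in Section~\ref{sec:square}.

\begin{lemma}\label{lem:square}
Let $f$ be intrinsic $L$--Lipschitz and let $w\in C_c(V_0)$. Then
\[
\int\alpha(w\circ A_{v,r})^2\ud\mu(v,r)\lesssim\|w\|_2^2.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $w=\partial_ff$. For $g=f_{v,r}$, the chain rule gives
\[
\partial_sg=(\partial_xf-f(v)\partial_zf)\circ A_{v,r},\qquad
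g\,\partial_tg=\bigl((f-f(v))\partial_zf\bigr)\circ A_{v,r},
\]
so $\partial_gg=w\circ A_{v,r}$. By Lemma~\ref{lem:boxes}, $|g|\le K$ on $S$ and $\alpha(w\circ A_{v,r})\le4K$. Lemma~\ref{lem:poincare} therefore implies
\[
\gamma_{4,f}(v,r)^4\lesssim\nu(f_{v,r})^4+\alpha(w\circ A_{v,r})^2.
\]
By Lemma~\ref{lem:square}, the integral of the last term is $\lesssim\|w\|_2^2$.

In the definition of $\nu(f_{v,r})$, restrict to $t<t'$ by symmetry and substitute $u=A_{v,r}(s,t)$ and $h=r^2(t'-t)$. This gives
\[
\nu(f_{v,r})^4\le2r^{-9}\int_0^{2r^2}\int_{V(v,r)}|\delta_hf(u)|^4\ud u\ud h.
\]
For fixed $u$ and $r$, the points $v$ with $u\in V(v,r)$ lie in $V(u,Kr)$, which has area $4K^3r^3$. By Fubini's theorem and Proposition~\ref{prop:vertical},
\[
\int\nu(f_{v,r})^4\ud\mu
\lesssim\int_0^\infty\int_0^{2r^2}\|\delta_hf\|_4^4\ud h\,\frac{\mathrm{d}r}{r^7}
=\frac43\int_0^\infty\|\delta_hf\|_4^4\,\frac{\mathrm{d}h}{h^3}\lesssim\|w\|_2^2.\qedhere
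\]
\end{proof}

\subsection{The square function}\label{sec:square}
The remaining lemma follows from the usual almost-orthogonality argument.

\begin{proof}[Proof of Lemma~\ref{lem:square}]
For $\xi=(v,r)$, let $\alpha_\xi=\alpha(w\circ A_\xi)$ and choose $\psi_\xi\in\cF$ with $\int_S(w\circ A_\xi)\psi_\xi\ge\alpha_\xi/2$. To make the choice measurable, take the first suitable member of a fixed uniformly dense sequence in $\cF$. The function $\kappa_\xi=r^{-3}\psi_\xi\circ A_\xi^{-1}$ is supported in $V(v,r)$ and satisfies
\[
\int\kappa_\xi=0,\qquad\|\kappa_\xi\|_1\le4,\qquad\langle w,\kappa_\xi\rangle\ge\alpha_\xi/2.
\]

Let $\xi'=(v',r')$ with $r'\le r$, and suppose that $\langle\kappa_\xi,\kappa_{\xi'}\rangle\ne0$. Then the two boxes meet, so Lemma~\ref{lem:boxes}(a) gives $|f(v)-f(v')|\le d_f(v,v')\le2Kr$. For $u=A_{\xi'}(s,t)$ with $(s,t)\in S$, the vector
\[
A_\xi^{-1}(u)-A_\xi^{-1}(v')=\biggl(\frac{r's}{r},\ \frac{(r')^2t+(f(v)-f(v'))r's}{r^2}\biggr)
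\]
thus has length $\lesssim r'/r$. Since $\kappa_{\xi'}$ has integral zero and $\psi_\xi$ is H\"older continuous,
\[
|\langle\kappa_\xi,\kappa_{\xi'}\rangle|
=\biggl|\int\bigl(\kappa_\xi-\kappa_\xi(v')\bigr)\kappa_{\xi'}\biggr|
\lesssim r^{-3}(r'/r)^{1/4}.
\]
The symmetric bound holds when $r'\ge r$. In both cases, the inner product vanishes unless $v'\in V(v,2K\max\{r,r'\})$. Therefore, for every $\xi$,
\begin{equation}\label{eq:schur}
\int|\langle\kappa_\xi,\kappa_{\xi'}\rangle|\ud\mu(\xi')
\lesssim\int_0^\infty\min\Bigl\{\frac{r'}{r},\frac{r}{r'}\Bigr\}^{1/4}\frac{\mathrm{d}r'}{r'}=8.
\end{equation}

Let $E\subset V_0\times(0,\infty)$ be compact, and put $J=\int_E\alpha_\xi^2\ud\mu<\infty$ and $F=\int_E\alpha_\xi\kappa_\xi\ud\mu$. By \eqref{eq:schur},
\[
\|F\|_2^2\le\int_E\int_E\frac{\alpha_\xi^2+\alpha_{\xi'}^2}{2}\,|\langle\kappa_\xi,\kappa_{\xi'}\rangle|\ud\mu(\xi')\ud\mu(\xi)\lesssim J.
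\]
Hence $J\le2\langle w,F\rangle\lesssim\|w\|_2\sqrt J$, that is, $J\lesssim\|w\|_2^2$. Since $E$ is arbitrary, the lemma follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and of Theorem~\ref{thm:range} for $p\le4$.

\section{The range $4<p\le\infty$}\label{sec:infty}

The exponent $4$ exceeds the dimension $3$ of the graph, so the telescoping argument behind Morrey's inequality applies, as it does in \cite{Dor}. Since $\gamma_{p,f}\le4\gamma_{\infty,f}$, the remaining cases of Theorem~\ref{thm:range} follow from \eqref{eq:gamma}, \eqref{eq:beta-gamma}, and the next lemma.

\begin{lemma}
If $f$ is intrinsic $L$--Lipschitz, then $\|\gamma_{\infty,f}\|_{L_4(\mu)}\lesssim\|\gamma_{4,f}\|_{L_4(\mu)}$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_{4,f}$. Fix $(v,r)$ and let $\ell\in\Aff$ be a best $L_4$ approximation to $f$ on $V(v,2Kr)$. Let $u\in V(v,r)$, let $r_j=2^{-j}r$ for $j\ge0$, and let $m_j$ be the mean of $f$ on $V(u,r_j)$. These boxes are nested, and they lie in $V(v,2Kr)$ by Lemma~\ref{lem:boxes}(a). The mean of any function in $\Aff$ on any of them is its value at $u$. Hence
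\[
|m_0-\ell(u)|\lesssim r\gamma(v,2Kr),\qquad|m_{j+1}-m_j|\lesssim r_j\gamma(u,r_j).
\]
For every $u'\in V(u,r_j)$, we have $V(u,r_j)\subset V(u',2Kr_j)$, and so $\gamma(u,r_j)\lesssim\gamma(u',2Kr_j)$. Averaging fourth powers over $u'$ gives
\[
\gamma(u,r_j)\lesssim2^{3j/4}M_j(v,r),\qquad\text{where } M_j(v,r)^4=r^{-3}\int_{V(v,2Kr)}\gamma(u',2Kr_j)^4\ud u'.
\]
Since $m_j\to f(u)$ and $u\in V(v,r)$ is arbitrary,
\[
\gamma_{\infty,f}(v,r)\lesssim\gamma(v,2Kr)+\sum_{j\ge0}2^{-j/4}M_j(v,r).
\]
Fubini's theorem, Lemma~\ref{lem:boxes}(a), and the scale invariance of $\mathrm{d}r/r$ give $\|M_j\|_{L_4(\mu)}\lesssim\|\gamma\|_{L_4(\mu)}$, uniformly in $j$. The lemma now follows from Minkowski's inequality.
\end{proof}

\end{document}
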